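\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stability for free plates]{A short proof of the sharp stability inequality for the fundamental tone of a free plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the quantitative isoperimetric inequality of Buoso, Chasman and Provenzano for the free plate under tension. A substitution turns the radial plate energy into a first order functional, and the maximum principle then replaces all estimates on Bessel functions. The resulting stability constant is $1/(34N)$ in dimension $N$, for every tension and every volume. A quadratic shear of the ball shows, by parity, that the exponent is optimal in both the Neumann and the Steklov inequality.
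\end{abstract}

\maketitle

\section{Introduction}

When the ball optimizes an eigenvalue, one would like to know whether almost optimal sets are almost balls. For the free membrane, Weinberger \cite{W} proved that the first positive eigenvalue $\mu_2$ is largest for the ball among domains of given measure, and Brasco and Pratelli \cite{BP} strengthened this to
\[
\mu_2(\Omega)\le\mu_2(\Omega^*)\left(1-c_N\mathcal A(\Omega)^2\right).
\]
Throughout, $\Omega\subset\mathbb R^N$ is a bounded domain, $N\ge2$, $\Omega^*$ denotes a ball of the same measure, and $\mathcal A$ is the Fraenkel asymmetry \eqref{fra}.

The subject of this note is the free plate under a tension $\tau>0$, whose modes solve
\begin{equation}\label{neumann}
\begin{cases}
\Delta^2u-\tau\Delta u=\lambda u&\text{in }\Omega,\\
\frac{\partial^2u}{\partial\nu^2}=0&\text{on }\partial\Omega,\\
\tau\frac{\partial u}{\partial\nu}-{\rm div}_{\partial\Omega}(D^2u\cdot\nu)-\frac{\partial\Delta u}{\partial\nu}=0&\text{on }\partial\Omega.
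\end{cases}
\end{equation}
Its fundamental tone, that is, its first positive eigenvalue, is
\begin{equation}\label{ray}
\lambda_2(\Omega)=\inf_{\substack{0\ne u\in H^2(\Omega)\\ \int_\Omega u\,dx=0}}\frac{Q_\Omega(u)}{\int_\Omega u^2\,dx},
\qquad Q_\Omega(u):=\int_\Omega|D^2u|^2+\tau|Du|^2\,dx.
\end{equation}
Chasman \cite{C1} proved that $\lambda_2(\Omega)\le\lambda_2(\Omega^*)$. Buoso, Chasman and Provenzano \cite[Theorem 3.1]{BCP} then obtained, for domains of class $C^1$,
\begin{equation}\label{bcp}
\lambda_2(\Omega)\le\lambda_2(\Omega^*)\left(1-\eta\,\mathcal A(\Omega)^2\right),\qquad\eta=\eta(N,\tau,|\Omega|)>0.
\end{equation}

Both proofs follow Weinberger and test \eqref{ray} with extensions of the modes of the ball. The difficulty lies in the monotonicity properties of these trial functions, which \cite{BCP} quotes from \cite{C1,C2}. There the modes are expressed through Bessel and modified Bessel functions, and the key estimate is proved separately for large and small $\tau$, using bounds on power series and auxiliary polynomial inequalities.

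We keep Chasman's trial functions but never compute them. Write a mode of the ball as $g(|x|)x_1$ and put $h=-g'/r$. In the unknowns $g(1)$ and $h$ the plate energy is a sum of squares containing only first derivatives, see \eqref{quotient}. Taking absolute values fixes the signs, and two applications of the one-dimensional maximum principle give the required monotonicity for all $\tau$ and $N$ at once. The remainder term comes from the one-line estimate \eqref{outside}. In this way we prove \eqref{bcp}, and with it Chasman's inequality, with $\eta=1/(34N)$.

It is also shown in \cite{BCP} that the exponent $2$ is optimal, both in \eqref{bcp} and in the analogous inequality of Buoso and Provenzano \cite{BuP} for a biharmonic Steklov problem. The proof adapts a bootstrap argument from \cite{BDR,BP} and relies on uniform elliptic estimates and a $C^3$ comparison of eigenfunctions. For the membrane, Li and Wang \cite{LW} instead apply analytic perturbation theory to a deformation along which the eigenvalue cluster is stationary. We too use a stationary deformation, namely the shear $x\mapsto x+\epsilon x_2^2e_1$. Its stationarity follows from parity, so no shape derivative has to be computed.

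Related work includes the extension of Chasman's inequality to Robin plates \cite{CL} and the recent preprint \cite{HM}, which concerns the harmonic mean of the low eigenvalues of the free plate and also discusses stability. We have seen only part of the introduction of \cite{HM}, and make no comparison with its proofs or constants. None of the results mentioned so far is used below. We take for granted only standard facts: discreteness of the spectra and the variational principles, separation of variables on the ball, and smoothness of the eigenfunctions on the closed ball.

Section~\ref{prelim} studies the fundamental mode of the ball, and Section~\ref{main} proves \eqref{bcp}. Sections~\ref{sharpN} and~\ref{sharpS} treat sharpness for the Neumann and the Steklov problem respectively.

\section{Preliminaries and notation}\label{prelim}

We write $B$ for the unit ball centered at the origin, $r=|x|$, and $\lambda=\lambda_2(B)$. The Fraenkel asymmetry is
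\begin{equation}\label{fra}
\mathcal A(\Omega):=\inf_{y\in\mathbb R^N}\frac{|\Omega\triangle(y+\Omega^*)|}{|\Omega|}\le2.
\end{equation}
The conclusions of Lemmas~\ref{degree} and~\ref{profile} are due to Chasman \cite{C1,C2}. The simplification lies in their proofs.

\begin{lem}\label{degree}
We have $\lambda\le(N+2)\tau$, and the eigenspace of $\lambda$ is spanned by functions of the form $g(r)x_k$, $1\le k\le N$.
\end{lem}

\begin{proof}
The trial function $x_1$ gives the bound. By rotation invariance, the eigenspace is spanned by functions $u=R(r)Y(x/r)$, where $Y$ is a spherical harmonic of some degree $\ell$. We claim that $\int_B|Du|^2\ge2N\int_Bu^2$ if $\ell\ne1$. For $\ell\ge2$ the angular part of the gradient suffices, since $\ell(\ell+N-2)/r^2\ge2N$. For $\ell=0$, the zero mean of $u$ and the Cauchy--Schwarz inequality give
\begin{align*}
\int_0^1R^2r^{N-1}dr&\le\int_0^1(R-R(1))^2r^{N-1}dr\\
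&\le\int_0^1(R')^2r^{N-1}dr\cdot\int_0^1r^{N-1}\int_r^1s^{1-N}ds\,dr,
\end{align*}
and the last factor equals $1/(2N)$. This proves the claim. For $\ell\ne1$ we also have $D^2u\not\equiv0$, so that $\lambda>2N\tau\ge(N+2)\tau$, a contradiction. Hence $\ell=1$.
\end{proof}

Given a profile $g$, we set
\[
u_k(x):=g(r)x_k,\qquad\rho:=rg,\qquad h:=-g'/r,
\]
so that
\begin{equation}\label{rho}
\rho'=g-r^2h,\qquad\rho''=-3rh-r^2h'.
\end{equation}
Differentiation gives
\[
\partial_iu_k=g\delta_{ik}-hx_ix_k,\qquad
\partial_{ij}u_k=-h(\delta_{ij}x_k+\delta_{ik}x_j+\delta_{jk}x_i)-\frac{h'}{r}x_ix_jx_k.
\]
At $x=re_1$ the first tensor is ${\rm diag}(\rho',g,\dots,g)$. The second has one entry $\rho''$ and $3(N-1)$ entries $g'$, the others being zero. Hence $\sum_ku_k^2=\rho^2$ and, as in \cite{C1},
\begin{equation}\label{W}
W(r):=\sum_{k=1}^N\left(|D^2u_k|^2+\tau|Du_k|^2\right)=(\rho'')^2+\tau(\rho')^2+(N-1)\left(3(g')^2+\tau g^2\right).
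\end{equation}
Inserting \eqref{rho} and expanding the squares, we find the identity on which the proof rests:
\[
Wr^{N-1}=\left((h')^2+\tau h^2\right)r^{N+3}+\left(3r^{N+2}h^2+\tau r^Ng^2\right)'.
\]
The common Rayleigh quotient of $u_1,\dots,u_N$ on $B$ is therefore
\begin{equation}\label{quotient}
\frac{\int_0^1\left((h')^2+\tau h^2\right)r^{N+3}dr+3h(1)^2+\tau c^2}{\int_0^1g^2r^{N+1}dr},
\qquad g(r)=c+\int_r^1sh(s)\,ds.
\end{equation}
Here $c=g(1)$ and $h$ may be treated as independent unknowns. Indeed, for every $c\in\mathbb R$ and every Lipschitz $h$, the function $g(|x|)$ has the Lipschitz gradient $-h(|x|)x$, so the $u_k$ belong to $H^2(B)$ and have zero mean.

We shall use the maximum principle in the following form.

\begin{lem}\label{max}
Let $n\ge0$, and let $y\in C^3([0,1])$ satisfy $y'(0)=0$ and $y'(1)\le0$. If $-y''-\frac nry'+\tau y$ is non-increasing on $(0,1)$, then so is $y$.
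\end{lem}

\begin{proof}
The function $z=y'$ satisfies $-z''-\frac nrz'+\left(\frac n{r^2}+\tau\right)z\le0$, so it cannot have a positive interior maximum.
\end{proof}

\begin{lem}\label{profile}
There is a profile $g$ with $g(1)=1$ such that $u_1,\dots,u_N$ are eigenfunctions for $\lambda$ and the following holds. Extend $\rho$ to $r>1$ by $\rho(r)=1+(r-1)\rho'(1)$, and extend $g=\rho/r$, $u_k$ and $W$ accordingly. Then
\begin{enumerate}[i)]
\item $0\le\rho(r)\le1$ and $W(r)\ge W(1)$ for $r\le1$;
\item $\rho(r)\ge1$ and $W(1)-W(r)\ge(N-1)\tau\left(1-g(r)^2\right)\ge0$ for $r\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: signs and equations.} By Lemma~\ref{degree}, the quotient \eqref{quotient} attains its minimum $\lambda$. Replacing $(c,h)$ by $(|c|,|h|)$ preserves the numerator and does not decrease the denominator. We may thus choose a minimizer with $c\ge0$ and $h\ge0$, and then $g$ is non-negative and non-increasing. Every minimizer corresponds to an eigenfunction $u_1\in C^\infty(\overline B)$. Hence $\rho(t)=u_1(te_1)$ is smooth and odd on $[-1,1]$, while $g$ and $h$ are smooth and even. Put
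\[
f(r):=\frac{\lambda}{r^{N+2}}\int_0^rg(s)s^{N+1}ds=\lambda\int_0^1g(rt)t^{N+1}dt.
\]
Varying $c$ in \eqref{quotient} gives $\tau c=f(1)>0$, so we can normalize to $g(1)=1$ and $f(1)=\tau$. Varying $h$ in a direction $\varphi$ gives, by Fubini's theorem,
\[
\int_0^1(h'\varphi'+\tau h\varphi)r^{N+3}dr+3h(1)\varphi(1)=\int_0^1f\varphi\,r^{N+3}dr.
\]
With $b:=h(1)\ge0$, this means that
\begin{equation}\label{eqh}
-h''-\frac{N+3}{r}h'+\tau h=f,\qquad h'(1)=-3b.
\end{equation}
By \eqref{rho}, the function $p:=\rho'$ satisfies
\[
-p''-\frac{N-2}{r}p'=r^2h''+(N+3)rh'+3(N-1)h,
\]
so \eqref{eqh} can also be written as
\begin{equation}\label{eqp}
-p''-\frac{N-2}{r}p'+\tau p=\tau g-r^2f+3(N-1)h,\qquad p'(1)=0.
\end{equation}

\emph{Step 2: monotonicity.} Since $g$ is non-increasing, so is $f$. Lemma~\ref{max} and \eqref{eqh} then show that $h$ is non-increasing. In particular $h''(0)\le0$, and letting $r\to0$ in \eqref{eqh} yields
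\[
\tau h(0)\le f(0)=\frac{\lambda g(0)}{N+2}\le\tau g(0).
\]
Thus $h\le g(0)$ and $g(r)=g(0)-\int_0^rsh\,ds\ge g(0)/2$ on $[0,1]$. It follows that $(r^2g)'=r(2g-r^2h)\ge0$, and therefore
\[
r^2f(r)=\lambda\int_0^1(rt)^2g(rt)\,t^{N-1}dt
\]
is non-decreasing. The right-hand side of \eqref{eqp} is now seen to be non-increasing, and Lemma~\ref{max} gives $p'\le0$. As $p'(1)=0$, we have $p''(1)\ge0$, and \eqref{eqp} at $r=1$ reads $\tau p(1)=p''(1)+3(N-1)b\ge0$. Hence
\begin{equation}\label{slope}
\rho'\ge\rho'(1)=1-b\ge0\quad\text{on }[0,1],\qquad\rho''(1)=0.
\end{equation}
Moreover $r^2f\le f(1)=\tau$, so integrating \eqref{eqh} against $r^{N+3}$ gives
\begin{equation}\label{b}
3b=\int_0^1(f-\tau h)r^{N+3}dr\le\tau.
\end{equation}

\emph{Step 3: conclusion.} The bounds on $\rho$ follow from \eqref{slope}. For $r\le1$ we have $h\ge b$, hence $g\ge1+b(1-r^2)/2$. By \eqref{b},
\[
3(g')^2+\tau g^2\ge3b^2r^2+\tau+\tau b(1-r^2)\ge3b^2+\tau,
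\]
which is the value of the left-hand side at $r=1$. Together with \eqref{W} and \eqref{slope}, this proves i). For $r\ge1$ we have $\rho''=0$, $\rho'=\rho'(1)$ and $g=1-b+b/r$. Thus $0<g\le1$ and $|g'|\le b=|g'(1)|$, and \eqref{W} gives ii).
\end{proof}

\section{The quantitative inequality for the Neumann problem}\label{main}

We can now prove \eqref{bcp}.

\begin{thm}\label{thmmain}
Let $N\ge2$ and $\tau>0$, and let $\Omega\subset\mathbb R^N$ be a bounded domain of class $C^1$. Then
\[
\lambda_2(\Omega)\le\lambda_2(\Omega^*)\left(1-\frac{\mathcal A(\Omega)^2}{34N}\right).
\]
\end{thm}

\begin{proof}
Replacing $(\Omega,\tau)$ by $(s\Omega,s^{-2}\tau)$ multiplies both eigenvalues by $s^{-4}$, so we may assume that $|\Omega|=|B|$. Let $\mu:=\lambda_2(\Omega)$, and take $\rho$, $g$, $u_k$, $W$ from Lemma~\ref{profile}. Note that $u_k\in C^2(\mathbb R^N)$.

We first choose the origin as in \cite{W}, by a minimization argument (cf.\ \cite{L}). Let $P(r):=\int_0^r\rho(s)\,ds$. The $C^1$ function $y\mapsto\int_\Omega P(|x-y|)\,dx$ tends to $+\infty$ as $|y|\to\infty$, so it has a minimum point, which we take as the origin. The gradient of $P(|x|)$ is $(u_1,\dots,u_N)$, and hence $\int_\Omega u_k\,dx=0$ for all $k$.

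Set $F:=W-\mu\rho^2$. Testing \eqref{ray} with $u_k$ and summing over $k$, we get
\[
\int_\Omega F\,dx\ge0,\qquad\text{whereas}\qquad\int_BF\,dx=(\lambda-\mu)\int_B\rho^2dx.
\]
Let $m:=\min\{(N-1)\tau,\mu\}$. By Lemma~\ref{profile}, $F(r)\ge F(1)$ for $r\le1$, while for $r\ge1$
\begin{equation}\label{outside}
F(1)-F(r)\ge m(1-g^2)+m(\rho^2-1)=m\rho^2(1-r^{-2})\ge m(1-r^{-2}).
\end{equation}
Since $|B\setminus\Omega|=|\Omega\setminus B|$, it follows that
\begin{equation}\label{deficit}
(\lambda-\mu)\int_B\rho^2dx\ge\int_{B\setminus\Omega}F\,dx-\int_{\Omega\setminus B}F\,dx\ge m\int_{\Omega\setminus B}(1-r^{-2})\,dx.
\end{equation}
In particular $\mu\le\lambda\le(N+2)\tau\le4(N-1)\tau$, so $m\ge\mu/4$.

Write $|\Omega\setminus B|=a|B|$, where $\mathcal A(\Omega)/2\le a\le1$. As in \cite{BP}, the last integral in \eqref{deficit} does not increase when $\Omega\setminus B$ is replaced by the annulus $\{1<r^N<1+a\}$, which has the same measure. For $0\le s\le1$, Bernoulli's inequality gives $(1+s)^{-2/N}\le(1-s/2)^{2/N}\le1-s/N$. Therefore
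\begin{equation}\label{annulus}
\frac1{|B|}\int_{\Omega\setminus B}(1-r^{-2})\,dx\ge\int_0^a\left(1-(1+s)^{-2/N}\right)ds\ge\frac{a^2}{2N}\ge\frac{\mathcal A(\Omega)^2}{8N}.
\end{equation}
As $\int_B\rho^2dx\le|B|$, we conclude that $\lambda-\mu\ge\mu\mathcal A(\Omega)^2/(32N)$, that is,
\[
\mu\le\lambda\left(1-\frac{\mathcal A(\Omega)^2}{32N+\mathcal A(\Omega)^2}\right).
\]
The theorem follows because $\mathcal A(\Omega)^2\le4\le2N$.
\end{proof}

\begin{rmk}
The constant does not depend on $\tau$ because \eqref{outside} adds the gain in the energy to the gain in the mass. Taken separately, these would require a positive lower bound on $b$ or on $1-b$. The regularity of $\Omega$ plays no role: with $\lambda_2$ defined by \eqref{ray}, the proof applies to every non-empty bounded open set.
\end{rmk}

\section{Sharpness for the Neumann problem}\label{sharpN}

For $\epsilon\in\mathbb R$ let
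\[
T_\epsilon(x):=x+\epsilon x_2^2e_1,\qquad\Omega_\epsilon:=T_\epsilon(B).
\]
The map $T_\epsilon$ preserves measure and has inverse $T_{-\epsilon}$, so $\Omega_\epsilon$ is a smooth domain with $|\Omega_\epsilon|=|B|$. We write $\alpha\asymp\beta$ if $\alpha/\beta$ stays between two positive constants as $\epsilon\to0^+$. From now on constants may depend on $N$ and $\tau$.

\begin{thm}\label{thmN}
We have
\[
\mathcal A(\Omega_\epsilon)\asymp|\Omega_\epsilon\triangle B|\asymp\epsilon,\qquad\lambda_2(B)-\lambda_2(\Omega_\epsilon)\asymp\epsilon^2.
\]
The same estimates hold for $\widetilde\Omega_\epsilon:=(1+\epsilon^2)\Omega_\epsilon$, and $|\widetilde\Omega_\epsilon|-|B|\asymp\epsilon^2$.
\end{thm}

The first assertion shows that the exponent in Theorem~\ref{thmmain} is optimal. The second is the form in which sharpness is stated in \cite[Theorem 4.1]{BCP}.

\begin{proof}
\emph{The asymmetry.} Slice by lines parallel to $e_1$, indexed by $x'=(x_2,\dots,x_N)$. Each section $I$ of $\Omega_\epsilon$ is the corresponding section of $B$ shifted by $\epsilon x_2^2$, so $|\Omega_\epsilon\triangle B|\le C\epsilon$. For $|x'|<1/2$, the interval $I$ has length at least $1$ and midpoint $\epsilon x_2^2$. The non-empty sections $J$ of an arbitrary ball $B'$ all have the same midpoint, say $\epsilon t$. Distinguishing whether or not $I$ meets $J$, we get $|I\triangle J|\ge\min\{1,\epsilon|x_2^2-t|\}$. Thus, for $0<\epsilon\le1$,
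\[
|\Omega_\epsilon\triangle B'|\ge\epsilon\int_{|x'|<1/2}\min\{1,|x_2^2-t|\}\,dx'.
\]
The integral is positive, continuous in $t$ and constant for $|t|\ge2$, so its infimum is positive. This proves the geometric estimates. Theorem~\ref{thmmain} now gives $\lambda-\lambda_2(\Omega_\epsilon)\ge\epsilon^2/C$.

\emph{The reverse bound.} For $u\in H^2(B)$ let $Q_\epsilon(u)$ and $M_\epsilon(u)$ be the numerator and the denominator of the Rayleigh quotient of $u\circ T_{-\epsilon}$ on $\Omega_\epsilon$. After a change of variables, these are bounded quadratic forms on $H^2(B)$ whose coefficients are smooth in $(x,\epsilon)$. Hence, in the norm of such forms,
\[
A_\epsilon:=Q_\epsilon-\lambda M_\epsilon=A_0+\epsilon A'+O(\epsilon^2).
\]
Since $T_\epsilon(-x)=-T_{-\epsilon}(x)$, the reflection $x\mapsto-x$ gives $A_{-\epsilon}(u(-\,\cdot))=A_\epsilon(u)$. By Lemma~\ref{degree}, the eigenspace $E$ of $\lambda$ consists of odd functions. For $v\in E$ the function $\epsilon\mapsto A_\epsilon(v)$ is therefore even, and $A'(v)=0$.

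Let $X\subset H^2(B)$ be the space of functions that are $M_0$-orthogonal to the constants. By the Poincar\'e inequality, $\|u\|:=Q_0(u)^{1/2}$ is equivalent to the $H^2$ norm on $X$. Split $u\in X$ as $u=v+w$, with $v\in E$ and $w$ orthogonal to $E$ for $Q_0$. If $\lambda_+$ is the smallest eigenvalue of $B$ above $\lambda$, and $\gamma:=1-\lambda/\lambda_+>0$, then
\[
A_0(u)=A_0(w)\ge\gamma\|w\|^2,\qquad|A'(u)|=|A'(u)-A'(v)|\le C\|w\|\|u\|.
\]
For small $\epsilon>0$ we obtain, by completing the square,
\[
A_\epsilon(u)\ge\gamma\|w\|^2-C\epsilon\|w\|\|u\|-C\epsilon^2\|u\|^2\ge-C'\epsilon^2\|u\|^2\ge-2C'\epsilon^2Q_\epsilon(u).
\]
Thus $\lambda M_\epsilon\le(1+2C'\epsilon^2)Q_\epsilon$ on a subspace of codimension one. The max--min principle gives $\lambda\le(1+2C'\epsilon^2)\lambda_2(\Omega_\epsilon)$, as required.

\emph{Dilation.} For $s\ge1$ and fixed $\tau$, rescaling the Rayleigh quotient shows that
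\begin{equation}\label{dilation}
s^{-4}\lambda_2(\Omega)\le\lambda_2(s\Omega)\le\lambda_2(\Omega).
\end{equation}
Passing from $\Omega_\epsilon$ to $\widetilde\Omega_\epsilon$ therefore lowers $\lambda_2$ by a non-negative amount $O(\epsilon^2)$. It leaves $\mathcal A$ unchanged, and alters the measure of the symmetric difference with $B$ by $O(\epsilon^2)$. The second assertion follows.
\end{proof}

\section{Sharpness for the Steklov problem}\label{sharpS}

In the biharmonic Steklov problem of \cite{BuP} the mass is carried by the boundary, and the first positive eigenvalue is
\[
\sigma_2(\Omega)=\inf_{\substack{0\ne u\in H^2(\Omega)\\ \int_{\partial\Omega}u\,dS=0}}\frac{Q_\Omega(u)}{\int_{\partial\Omega}u^2\,dS}.
\]
The same domains give \cite[Theorem 5.1]{BCP}.

\begin{thm}
Theorem~\ref{thmN} remains true with $\sigma_2$ in place of $\lambda_2$.
\end{thm}

\begin{proof}
The first positive Steklov eigenvalue of the Laplacian on $B$ equals $1$. Hence, if $\int_{\partial B}u\,dS=0$,
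\[
Q_B(u)\ge\tau\int_B|Du|^2dx\ge\tau\int_{\partial B}u^2dS,
\]
with equality throughout exactly when $u$ is linear. Thus $\sigma_2(B)=\tau$, and the eigenspace again consists of odd functions. The denominator is now $M_\epsilon(u)=\int_{\partial B}u^2J_\epsilon\,dS$, where the tangential Jacobian $J_\epsilon$ of $T_\epsilon$ is smooth in $(x,\epsilon)$. So the proof of the reverse bound applies unchanged, and gives $\tau-\sigma_2(\Omega_\epsilon)\le C\epsilon^2$. Inequality \eqref{dilation} also holds for $\sigma_2$.

The bound $\tau-\sigma_2(\Omega_\epsilon)\ge\epsilon^2/C$ follows from the stability inequality of \cite{BuP}. For completeness we derive that inequality from \eqref{annulus}, along the lines of \cite{BDR,BuP}. Let $\Omega$ be smooth with $|\Omega|=|B|$, and translate it so that $\int_{\partial\Omega}x\,dS=0$. Testing with $x_1,\dots,x_N$ and using the divergence theorem, we find
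\[
\frac{N\tau|B|}{\sigma_2(\Omega)}\ge\int_{\partial\Omega}r^2dS\ge\int_\Omega{\rm div}(rx)\,dx=(N+1)\int_\Omega r\,dx\ge N|B|+(N+1)\int_{\Omega\setminus B}(r-1)\,dx.
\]
Since $r-1\ge(1-r^{-2})/2$, estimate \eqref{annulus} yields $\tau\ge\sigma_2(\Omega)\left(1+\mathcal A(\Omega)^2/(16N)\right)$. Taking $\Omega=\Omega_\epsilon$ completes the proof.
\end{proof}

\end{document}
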